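\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\begin{frontmatter}

\title{Splitting Strongly Tight Sets of Pfister Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

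\begin{abstract}
The index of a set of quadratic $n$-fold Pfister forms is the greatest common divisor of the degrees of its common splitting fields. For every $n \geq 2$ and in every characteristic, we determine which systems of numbers occur as the indices of the subsets of a tight set, and we show that all of them occur for strongly tight sets. In particular, there is a strongly tight set of only three $n$-fold Pfister forms with no common $1$-fold factor, and the largest index of a strongly tight set of $s$ forms is $2^{\lceil s/2\rceil}$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The linkage of two Pfister forms can be read off from their sum. Two quadratic $n$-fold Pfister forms over a field $F$ have a common quadratic $(n-1)$-fold factor precisely when their sum is congruent to an $n$-fold Pfister form modulo $I_q^{n+1}F$. This goes back to Elman and Lam \cite{EL}; see \cite[Proposition~24.5]{EKM} for arbitrary characteristic. For three forms the analogous statement fails already when $n=2$, where the forms correspond to quaternion algebras. Peyre \cite{Pe} found three quaternion algebras with no common quadratic splitting field, although every Brauer class in the group they generate contains a quaternion algebra. Sivatski \cite{Si} attached to such triplets an invariant which obstructs linkage, and Qu\'eguiner-Mathieu and Tignol \cite{QT} showed that it is not the only obstruction.

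Chapman, Gilat and Vishne \cite{CGV} took up the problem for general $n$. They call a set of $n$-fold Pfister forms {\bf tight} if the group it generates in $I_q^nF/I_q^{n+1}F$ consists of classes of Pfister forms, and {\bf strongly tight} if the same holds in $I_q^nF$ itself. Their generalization of Sivatski's invariant, which was developed further in \cite{CL}, vanishes on strongly tight sets. Nevertheless, they constructed in characteristic $2$ a strongly tight set of $n+1$ forms with no common quadratic or bilinear $1$-fold factor \cite[Theorem~9.1]{CGV}. Later, building on \cite{Ch}, Chapman and Tignol \cite{CT} gave $2^n$ forms over $\mathbb{C}(x_1,\dots,x_n)$ with no common $1$-fold factor. This set is strongly tight as well, since over that field $I^{n+1}$ vanishes and any three $n$-fold forms are linked. In both families the number of forms grows with $n$, and any three of the forms have a common $(n-2)$-fold factor.

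In this paper we show that three forms suffice, for every $n \geq 2$ and in every characteristic (Corollary~\ref{triplet}). Three is the least possible number. We obtain this from a complete description of how the subsets of a tight set can split. Define the {\bf index} of a set of Pfister forms to be the greatest common divisor of the degrees of the finite extensions which split all of them. A set with a common $1$-fold factor has index at most $2$, and the set of \cite{CGV} has index at most $4$. If $\set{\varphi_1,\dots,\varphi_s}$ is a tight set of anisotropic forms and $2^{c(I)}$ is the index of $\set{\varphi_i : i \in I}$, then it is easy to see that
$$c(I)=1 \ \text{ for } |I|=1,2, \qquad c(I) \leq c(I\cup J) \leq c(I)+c(J).$$
Our main result, Theorem~\ref{main}, is that there are no other restrictions, even for strongly tight sets. Thus the upper bound $2^{\lceil s/2\rceil}$ for the index of $s$ forms is attained, and the linked subsets can be prescribed at will, as long as they include all pairs and are closed under passing to subsets. Theorem~\ref{main2} controls all the subgroups at once: for every $r \geq 2$ there are arbitrarily large groups of $n$-fold Pfister forms in which the subgroups of order at most $2^r$ are linked, and every subgroup of order $2^d$ has index $2^{\lceil d/r\rceil}$, the largest value that this permits.

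Sections~\ref{sec:forms} and~\ref{sec:index} contain the definitions and the easy restrictions. In Section~\ref{sec:constr} we construct the forms by twisting with a generic torsor under a torus, whose characters are built from integer-valued functions on a group of exponent $2$. In Section~\ref{sec:fixed} we bound their indices from below. The passage from generic torsors to equivariant cycles is a standard device (compare \cite{To,KM}), as is the use of fixed points to prove divisibility of numerical invariants (see for instance \cite{Ha}). We use the localization formula of Edidin and Graham \cite{EG2}, followed by a count in the spirit of Ax's theorem \cite{Ax}. The consequences for linkage are collected in Section~\ref{sec:cons}.

\section{Quadratic Pfister forms}\label{sec:forms}

Our reference for quadratic forms is \cite{EKM}. As in \cite{CGV}, all fields of characteristic different from $2$ are assumed to contain $\sqrt{-1}$. Throughout the paper $n \geq 2$.

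A bilinear $m$-fold Pfister form is a product $\Pf{a_1,\dots,a_m} = \langle 1,a_1\rangle \otimes \cdots \otimes \langle 1,a_m\rangle$ with $a_i \in F^\times$. A quadratic $(m+1)$-fold Pfister form is a product $\Pf{a_1,\dots,a_m}\otimes N$, where $N$ is the norm form of a quadratic \'etale $F$-algebra. The scalar multiples of the quadratic $m$-fold Pfister forms generate the subgroup $I_q^mF$ of the quadratic Witt group. A quadratic Pfister form is either anisotropic or hyperbolic, and we say that a field extension {\bf splits} the form if it makes it hyperbolic. Unless stated otherwise, Pfister forms are quadratic.

\begin{defn}
A set of $n$-fold Pfister forms is {\bf left-linked} if its members have a common bilinear $(n-1)$-fold Pfister factor, and {\bf right-linked} if they have a common quadratic $(n-1)$-fold Pfister factor.
\end{defn}

We need two known facts. The first is that every two members of a tight set are right-linked \cite[Proposition~24.5]{EKM}. The second is the following consequence of a theorem of Chapman, Florence and McKinnie, which is also noted in \cite{CL}.

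\begin{lem}\label{leftright}
A finite left-linked set is right-linked.
\end{lem}
\begin{proof}
In characteristic different from $2$ the two notions coincide. In characteristic $2$, finitely many quaternion algebras which share an inseparable quadratic splitting field also share a separable one \cite[Theorem~4.7]{CFM}. Write the forms as $\Pf{a_1,\dots,a_{n-1}}\otimes N_i$; we may discard the hyperbolic ones. Applying the theorem to the quaternion algebras with norm forms $\Pf{a_{n-1}}\otimes N_i$, we get a common quadratic $1$-fold factor $N$ of these norm forms. Then $\Pf{a_1,\dots,a_{n-2}}\otimes N$ divides all the given forms.
\end{proof}

\section{Linkage and the index}\label{sec:index}

\begin{defn}
The {\bf index} $\ind(S)$ of a finite set $S$ of Pfister forms over $F$ is the greatest common divisor of the degrees of the finite extensions of $F$ which split every member of $S$.
\end{defn}

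\begin{prop}\label{easy}
Let $S$ and $S'$ be finite sets of $n$-fold Pfister forms over $F$.
\begin{enumerate}
\item $\ind(S)$ is a power of $2$, and does not change under extensions of $F$ of odd degree.
\item $\ind(S)$ divides $\ind(S \cup S')$, which divides $\ind(S)\ind(S')$.
\item If the members of $S$ have a common quadratic or bilinear $1$-fold Pfister factor, or a common $2$-dimensional subform, then $\ind(S) \leq 2$.
\item If $S$ is tight, then $\ind(S)$ divides $2^{\lceil |S|/2\rceil}$.
\end{enumerate}
\end{prop}
\begin{proof}
Each form is split by an extension of degree at most $2$, so $S$ has a splitting field whose degree is a power of $2$.

Let $L$ and $L'$ be finite extensions of $F$. The dimension of $L \otimes_F L'$ is an integral combination of the degrees of its residue fields. If $L$ splits $S$ and $L'$ splits $S'$, these residue fields split $S \cup S'$, so $\ind(S\cup S')$ divides $[L:F][L':F]$. This gives the second divisibility in (2), and the first is clear. Counting dimensions over $L'$ instead, we see that $\ind(S_{L'})$ divides $\ind(S)$ for any finite $L'/F$. Since $\ind(S)$ divides $[L':F]\ind(S_{L'})$, (1) follows.

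A $2$-dimensional quadratic form becomes isotropic over an extension of degree at most $2$, and a multiple of $\Pf{a}$ is split by $F(\sqrt{a})$. This proves (3). For (4), partition $S$ into $\lceil |S|/2\rceil$ subsets of size at most $2$. Each of them is right-linked, so (2) and (3) apply.
\end{proof}

\section{Strongly tight sets with prescribed indices}\label{sec:constr}

Fix $n \geq 2$ and $s \geq 1$, and let $k_0$ be a field of any characteristic.

\begin{thm}\label{main}
Let $c$ be an integer-valued function on the subsets of $\set{1,\dots,s}$, with $c(\emptyset)=0$. The following are equivalent.
\begin{enumerate}
\item Over some extension of $k_0$ there is a tight set $\set{\varphi_1,\dots,\varphi_s}$ of anisotropic $n$-fold Pfister forms such that $\ind\set{\varphi_i : i \in I} = 2^{c(I)}$ for every $I$.
\item $c(I)=1$ whenever $|I|$ is $1$ or $2$, and $c(I) \leq c(I\cup J) \leq c(I)+c(J)$ for all $I,J$.
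\item Over some finitely generated extension $F$ of $k_0$ there is a strongly tight set $\set{\varphi_1,\dots,\varphi_s}$ of $n$-fold Pfister forms, generating a group of order $2^s$, with the following properties. For every $I$, the set $\set{\varphi_i : i \in I}$ has index $2^{c(I)}$ and has a splitting field of this degree. If $c(I)=1$, it is both left- and right-linked.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $r \geq 2$. Over some finitely generated extension $F$ of $k_0$ there is a subgroup of $I_q^nF$ of order $2^s$, consisting of $n$-fold Pfister forms, in which every subgroup of order at most $2^r$ is both left- and right-linked, and every subgroup of order $2^d$ has index $2^{\lceil d/r\rceil}$.
\end{thm}

In Theorem~\ref{main}, $(3)\Rightarrow(1)$ is clear. The implication $(1)\Rightarrow(2)$ follows from Proposition~\ref{easy} and Springer's theorem, by which an anisotropic form stays anisotropic in extensions of odd degree. One construction serves for both $(2)\Rightarrow(3)$ and Theorem~\ref{main2}. We present it in this section, together with the upper bounds on the indices. The lower bounds are proved in Section~\ref{sec:fixed}.

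\subsection{Weighted families and the base field}

Let $\Gamma = (\Z/2\Z)^s$ and $G = \Hom(\Gamma,\Z/2\Z)$, both written additively. The rank of a subgroup is its dimension over $\Z/2\Z$. The annihilator of a subgroup $A$ of one of these groups in the other is denoted by $A^\perp$.

\begin{defn}
A {\bf weighted family} is a set $\cA$ of nonzero subgroups of $G$, with a positive integer $w(A)$ assigned to each $A \in \cA$, such that all the subgroups of rank $1$ or $2$ belong to $\cA$ and have weight $1$.
\end{defn}

Fix a weighted family. Put $m_A = 2^{w(A)-1}$, and let $D = \prod_{A \in \cA} \mathfrak{S}_{m_A}$ be the corresponding product of symmetric groups. Suppose that $M/k$ is a Galois extension with group $\Gamma \times D$. Each $g \in G$, extended trivially to $D$, defines a quadratic \'etale $k$-algebra $K_g$. We denote its norm form by $N_g$.

\begin{lem}\label{base}
There are a finitely generated extension $k$ of $k_0$ and a Galois extension $M/k$ with group $\Gamma\times D$, such that $g \mapsto N_g$ is a homomorphism $G \to I_q^1k$.
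\end{lem}
\begin{proof}
We first find a Galois extension $M_1/k_1$ with group $\Gamma$ for which the map is additive. In characteristic $2$, let $k_1 = k_0(x_1,\dots,x_s)$, and obtain $M_1$ by adjoining roots of the polynomials $X^2+X+x_i$. Additivity is the relation $[1,\alpha]+[1,\alpha'] = [1,\alpha+\alpha']$ in the Witt group, where $[1,\alpha]$ is the form $u^2+uv+\alpha v^2$ \cite[Example~7.23]{EKM}.

In characteristic different from $2$, let $k_1$ be the function field over $k_0(x_1,\dots,x_s)$ of the product of the conics of the quaternion algebras $(x_i,x_j)$, $i<j$. This product is geometrically integral, so $M_1 = k_1(\sqrt{x_1},\dots,\sqrt{x_s})$ has degree $2^s$ over $k_1$. The algebras $(x_i,x_i)$ are split because $-1$ is a square. Hence $(a,b)$ is split over $k_1$ for all monomials $a,b$ in the $x_i$, and $\Pf{a}+\Pf{b} = \Pf{ab}+\Pf{a,b} = \Pf{ab}$ in the Witt ring.

Finally, let $D$ permute a finite set $Y$ of indeterminates faithfully, and take $M = M_1(Y)$ and $k = k_1(Y)^D$.
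\end{proof}

From now on $M/k$ is as in the lemma. For a $(\Gamma\times D)$-lattice $\Lambda$, let $T(\Lambda)$ be the $k$-torus split by $M$ whose character lattice is $\Lambda$. A $\Gamma$-lattice is given the trivial action of $D$. If $\Lambda$ has a basis permuted by the group, then $H^1(L,T(\Lambda))$ is trivial for every field $L \supseteq k$, by Hilbert's Theorem~90. We use flat cohomology, which matters only for $\mu_2$ in characteristic $2$.

\subsection{Lattices of functions}

Let $\Gamma$ act on the ring $\Map(\Gamma,\Z)$ of functions $\Gamma \to \Z$ by translations. For a subgroup $A \subseteq G$, let $P_A$ be the subring of functions which are constant on the cosets of $A^\perp$. The indicator functions of these cosets form a basis of $P_A$ permuted by $\Gamma$. For $g \in G$ let $\chi_g$ be the function $\gamma \mapsto (-1)^{g(\gamma)}$. We have
\begin{equation}\label{basic}
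P_AP_{A'} \subseteq P_{A+A'}, \qquad \chi_g \in 1+2P_A \quad \text{for } g \in A.
\end{equation}

For $g \neq 0$ we identify $T_g = T(\Z\chi_g)$ with the torus of elements of norm $1$ in $K_g$. Thus $H^1(L,T_g) = L^\times/N_g((K_g\otimes L)^\times)$. The $\chi_g$ are linearly independent, so the lattice
$$\Xi = \bigoplus_{g\neq 0}\Z\chi_g \subseteq \Map(\Gamma,\Z)$$
has $T(\Xi) = \prod_{g\neq 0}T_g$. Let $\Pi$ be the external direct sum of the lattices $P_{\set{0,g}}$, $g \neq 0$, and let $\eta\colon \Xi \to \Pi$ send $\chi_g$ to the function $\chi_g$ in the summand indexed by $g$. The map $\eta$ is equivariant, and is split injective as a map of abelian groups. For $A \in \cA$ define
$$\Lambda_A = (\Xi+2P_A)\oplus \Pi, \qquad \iota_A\colon \Xi \to \Lambda_A, \quad \iota_A(\lambda) = (\lambda,\eta(\lambda)).$$
The map $\iota_A$ induces a homomorphism $T(\Lambda_A) \to T(\Xi)$.

\begin{lem}\label{common}
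Let $A \in \cA$, let $L \supseteq k$ be a field, and let $\xi \in H^1(L,T(\Lambda_A))$. There is an element $a \in L^\times$ such that, for every nonzero $g \in A$, the image of $\xi$ in $H^1(L,T_g)$ is the class of $a$.
\end{lem}
\begin{proof}
Since $H^1(L,T(\Pi))$ is trivial, only the component of $\xi$ in the cohomology of $T(\Xi+2P_A)$ matters. By \eqref{basic}, the lattice $\Lambda' = \Z\cdot 1+2P_A$ is contained in $\Xi+2P_A$ and contains $\chi_g$ for all $g \in A$. So the classes in question are the images of a single class $\xi' \in H^1(L,T(\Lambda'))$.

As $\Lambda'/2P_A \cong \Z/2\Z$, there is an exact sequence
$$1 \longrightarrow \mu_2 \longrightarrow T(\Lambda') \longrightarrow T(2P_A) \longrightarrow 1.$$
The group $H^1(L,T(2P_A))$ is trivial, so $\xi'$ comes from a class $aL^{\times 2} \in H^1(L,\mu_2)$. For nonzero $g \in A$ we have $\chi_g \notin 2P_A$. Therefore $\mu_2 \to T(\Lambda') \to T_g$ is the inclusion of $\mu_2$ as the scalars of norm $1$. On cohomology this inclusion maps $aL^{\times2}$ to the class of $a$ modulo norms.
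\end{proof}

Let $\theta_A\colon\Lambda_A \to \Map(\Gamma,\Z)$ be the first projection. Since $\eta$ is split injective, so is $\iota_A$, and we can write
\begin{equation}\label{QA}
\Lambda_A = \iota_A(\Xi)\oplus Q_A \quad\text{as abelian groups, with}\quad \theta_A(Q_A) \subseteq 2P_A.
\end{equation}
To achieve the last condition, start with a basis of any complement. If a basis vector $q$ has $\theta_A(q) \in \lambda+2P_A$ with $\lambda \in \Xi$, replace it by $q-\iota_A(\lambda)$.

Now take $m_A$ copies of $\Lambda_A$ for each $A \in \cA$, and glue all of them along $\Xi$. In other words, let $\Lambda$ be the quotient of $\Xi \oplus \bigoplus_A \Lambda_A^{m_A}$ in which each $\lambda \in \Xi$ is identified with $\iota_A(\lambda)$ in every copy of every $\Lambda_A$. The group $\Gamma$ acts on $\Lambda$, and $D$ acts by permuting the copies. These actions commute. By \eqref{QA},
\begin{equation}\label{decomp}
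\Lambda = \Xi \oplus \bigoplus_{A\in\cA} Q_A^{m_A}
\end{equation}
as a $D$-module, so $\Lambda$ is a lattice. The inclusion of $\Xi$ and the maps $\theta_A$ combine to give a homomorphism
$$\theta\colon\Lambda \to \Map(\Gamma,\Z),$$
which commutes with $\Gamma$ and is constant on $D$-orbits.

\subsection{The forms}

Let $\T = T(\Lambda)^{n-1}$. Choose a surjection from a free $\Z[\Gamma\times D]$-module of finite rank onto $\Lambda^{n-1}$. It embeds $\T$ in the torus $W^\times$ of units of the $k$-algebra $W = M\times\cdots\times M$. We regard $W$ as an affine space over $k$, on which $\T$ acts linearly. Put
$$B = W^\times/\T, \qquad F = k(B),$$
and let $E$ be the generic fiber of $W^\times \to B$. It is a $\T$-torsor over $F$.

For $g \neq 0$ consider the quadratic space
$$V_g = \bigoplus_{U \subseteq \set{1,\dots,n-1}} K_g,$$
the orthogonal sum of $2^{n-1}$ copies of $(K_g,N_g)$. Let $(t_1,\dots,t_{n-1}) \in T_g^{n-1}$ act on the summand indexed by $U$ as multiplication by $\prod_{j\in U}t_j$. This is an action by isometries, and $\T$ acts on $V_g$ through $\T \to T(\Xi)^{n-1} \to T_g^{n-1}$. We define $\varphi_g$ to be the twist of $V_g$ by $E$, a quadratic form over $F$. We let $\varphi_0$ be the hyperbolic $n$-fold Pfister form.

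The twist of $(K_g,N_g)$ by the class of $a$ in $H^1(L,T_g)$ is $aN_g$. Hence, if $L \supseteq F$ and the image of $E_L$ in $H^1(L,T_g)^{n-1}$ is represented by $(a_1,\dots,a_{n-1})$, then
\begin{equation}\label{shape}
(\varphi_g)_L \cong \Pf{a_1,\dots,a_{n-1}}\otimes N_g.
\end{equation}
In particular $\varphi_g$ is an $n$-fold Pfister form.

\begin{prop}\label{upper}
The map $g \mapsto \varphi_g$ is a homomorphism $G \to I_q^nF$. For every $A \in \cA$, the set $\set{\varphi_g : g \in A}$ has a splitting field of degree dividing $2^{w(A)}$. If $w(A)=1$, this set is both left- and right-linked.
\end{prop}
\begin{proof}
Let $k_A \subseteq M$ be the fixed field of the stabilizer in $\Gamma\times D$ of the first of the $m_A$ copies of $\Lambda_A$. Then $[k_A:k]=m_A$. Since $B$ is geometrically integral, $F_A = F\otimes_k k_A$ is a field of degree $m_A$ over $F$. Over $k_A$, the inclusion of the first copy yields a factorization
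$$T(\Lambda) \longrightarrow T(\Lambda_A) \longrightarrow T(\Xi).$$
Apply Lemma~\ref{common} over $F_A$ to each of the $n-1$ components of $E$. By \eqref{shape}, there is a bilinear form $b_A = \Pf{a_1,\dots,a_{n-1}}$ over $F_A$ such that
\begin{equation}\label{bA}
(\varphi_g)_{F_A} \cong b_A\otimes N_g \qquad \text{for all } g \in A.
\end{equation}
(For $g=0$ both sides are hyperbolic.) All these forms are split by $F_A(\sqrt{a_1})$, whose degree over $F$ divides $2m_A = 2^{w(A)}$.

If $w(A)=1$ then $F_A=F$. So the set is left-linked, and it is right-linked by Lemma~\ref{leftright}. Finally, any two elements $g,h$ of $G$ lie in a member $A$ of $\cA$ of weight $1$. Then \eqref{bA} and Lemma~\ref{base} give $\varphi_g+\varphi_h = \varphi_{g+h}$ in $I_q^nF$.
\end{proof}

\section{Fixed points and Pfister forms}\label{sec:fixed}

We keep the notation of Section~\ref{sec:constr}. Our aim is to bound from below the index of $\set{\varphi_g : g \in H}$ for a subgroup $H$ of $G$.

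\subsection{The degree of a closed point}

Let $\kb$ be an algebraic closure of $k$ containing $M$. We use the equivariant Chow groups $A^{\T}_*$ of \cite{EG1}, with integer coefficients, for varieties over $\kb$. There $\T$ is split, and the equivariant Chow ring of a point is the symmetric algebra $\Sym(\Lambda^{n-1})$ over $\Z$ of the character lattice.

Let $X$ be a smooth projective $\T$-variety over $k$ such that $X_{\kb}$ has finitely many fixed points. For a fixed point $p$, let $e_p \in \Sym(\Lambda^{n-1})$ be the product of the weights of $\T$ on the tangent space at $p$. The integration formula \cite[Corollary~1]{EG2} states that the push-forward of a class $z \in A^{\T}_*(X_{\kb})$ to a point equals $\sum_p z|_p/e_p$, the sum being taken in the field of fractions of $\Sym(\Lambda^{n-1})$. We write ${}^E\!X$ for the twist of $X$ by $E$, a variety over $F$.

\begin{prop}\label{formula}
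Let $X$ be as above, and suppose that ${}^E\!X$ has a closed point of degree $\delta$ over $F$. Then there are elements $z_p \in \Sym(\Lambda^{n-1})$, indexed by the fixed points of $X_{\kb}$, such that $\sigma(z_p) = z_{\sigma p}$ for all $\sigma \in \Aut(\kb/k)$, and
$$\delta = \sum_p \frac{z_p}{e_p}.$$
\end{prop}
\begin{proof}
Let $x$ be the closed point. Its preimage under the $\T$-torsor
$$X\times_k E \cong {}^E\!X\times_F E \longrightarrow {}^E\!X$$
is $\Spec F(x)\times_F E$. This scheme is integral, stable under $\T$, and finite of degree $\delta$ over $E$. The scheme $E$ is a localization of $W$. So the closure $Z$ of the preimage in $X\times W$ is a $\T$-stable subvariety, defined over $k$, and $Z \to W$ is generically finite of degree $\delta$.

The subscheme $Z_{\kb}$ has a class in $A^{\T}_{\dim W}(X_{\kb}\times W_{\kb})$, whose push-forward to $W_{\kb}$ is $\delta[W_{\kb}]$. Since $W$ is a linear representation, pull-back is an isomorphism from $A^{\T}_0(X_{\kb})$ onto this group. Let $z \in A^{\T}_0(X_{\kb})$ correspond to the class of $Z_{\kb}$. Pull-back along $W$ commutes with proper push-forward, so the push-forward of $z$ to a point is $\delta$. Put $z_p = z|_p$. The integration formula gives the required equality.

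The group $\Aut(\kb/k)$ acts on all the objects involved by transport of structure. It fixes $z$, because $Z$ is defined over $k$. Hence $\sigma(z_p) = z_{\sigma p}$.
\end{proof}

For $g \neq 0$ let $X_g \subseteq \mathbb{P}(V_g)$ be the smooth quadric of isotropic lines. Then ${}^E\!X_g$ is the quadric of $\varphi_g$. For $U \subseteq \set{1,\dots,n-1}$, let $\chi_{g,U} \in \Lambda^{n-1}$ be the vector with the entry $\chi_g \in \Xi$ in the positions belonging to $U$, and $0$ elsewhere.

\begin{lem}\label{quadric}
The quadric $(X_g)_{\kb}$ has exactly $2^n$ fixed points $p_U^{\epsilon}$, indexed by the subsets $U$ of $\set{1,\dots,n-1}$ and the signs $\epsilon = \pm$. The weights on the tangent space at $p_U^\epsilon$ are
$$\pm\chi_{g,U'}-\epsilon\chi_{g,U} \qquad (U' \neq U).$$
The group $\Aut(\kb/k)$ acts on the fixed points through $\Gamma$. An element $\gamma \in \Gamma$ fixes all of them if $g(\gamma)=0$, and interchanges $p_U^+$ with $p_U^-$ for every $U$ if $g(\gamma)=1$.
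\end{lem}
\begin{proof}
The two primitive idempotents of $K_g\otimes\kb$ give a basis $v_U^+,v_U^-$ of each summand of $V_g\otimes\kb$. In the corresponding coordinates the quadratic form is $\sum_U u_U^+u_U^-$, and $v_U^{\pm}$ has weight $\pm\chi_{g,U}$. These weights are distinct, except that $v_\emptyset^+$ and $v_\emptyset^-$ both have weight $0$. The only isotropic lines in the plane spanned by these two vectors are the coordinate lines. So the fixed points are the lines $p_U^\epsilon = \kb v_U^\epsilon$.

The tangent space of the quadric at an isotropic line $\ell$ is $\Hom(\ell,\ell^\perp/\ell)$. For $\ell = p_U^\epsilon$, the vectors $v_{U'}^\pm$ with $U' \neq U$ form a basis of $\ell^\perp/\ell$, which gives the weights. The last statement describes the Galois action on the idempotents of $K_g\otimes \kb$.
\end{proof}

\subsection{A ring of functions}

Let $\cO$ be the localization of the polynomial ring $\Z[y_1,\dots,y_{n-1}]$ at the prime ideal $(2)$. Define a ring homomorphism
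$$\Theta\colon \Sym(\Lambda^{n-1}) \to \Map(\Gamma,\cO), \qquad (\lambda_1,\dots,\lambda_{n-1}) \mapsto \sum_{j} y_j\,\theta(\lambda_j).$$
It commutes with $\Gamma$ and is constant on $D$-orbits. Let $\cR \subseteq \Map(\Gamma,\cO)$ be the $\cO$-span of the groups
$$2^{w(A_1)+\cdots+w(A_j)}P_{A_1+\cdots+A_j} \qquad (j \geq 0,\ A_1,\dots,A_j \in \cA),$$
where $j=0$ contributes the constants. By \eqref{basic}, $\cR$ is a ring. It contains every $\chi_g$, since the subgroups of rank $1$ have weight $1$. As $\chi_g^2=1$, the $\chi_g$ are units of $\cR$.

\begin{lem}\label{units}
The map $\Theta$ sends each of the tangent weights in Lemma~\ref{quadric} to a unit of $\cR$.
\end{lem}
\begin{proof}
Write $y_U = \sum_{j\in U}y_j$. The image of $\pm\chi_{g,U'}-\epsilon\chi_{g,U}$ is $(\pm y_{U'}-\epsilon y_U)\chi_g$. The first factor is nonzero modulo $2$ because $U' \neq U$, so it is a unit of $\cO$.
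\end{proof}

\begin{lem}\label{invariants}
The map $\Theta$ sends every $D$-invariant element of $\Sym(\Lambda^{n-1})$ into $\cR$.
\end{lem}
\begin{proof}
By \eqref{decomp}, $\Sym(\Lambda^{n-1})$ is a polynomial ring whose variables are permuted by $D$. The variables coming from $\Xi^{n-1}$ are fixed, and $\Theta$ maps them into $\cR$. For each $A \in \cA$ there are in addition $m_A$ blocks of variables, each a copy of a fixed basis of $Q_A^{n-1}$, and $\mathfrak{S}_{m_A}$ permutes these blocks. By \eqref{QA}, $\Theta$ maps the variables in these blocks into $2\cO P_A$.

The invariants are spanned by the sums over the $D$-orbits of monomials. Let $u$ be a monomial, and let $\ell_A$ be the number of blocks of type $A$ which contain a variable dividing $u$. Recording which blocks these are maps the orbit of $u$ equivariantly onto a transitive $D$-set with $\prod_A\binom{m_A}{\ell_A}$ elements. So this number divides the size of the orbit. Since $\Theta$ is constant on the orbit, and $u$ has at least $\ell_A$ factors of type $A$, the image of the orbit sum lies in
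$$\cR\cdot\prod_{A:\ \ell_A>0}\binom{m_A}{\ell_A}2^{\ell_A}P_A.$$
For $1 \leq \ell \leq m$ we have $\binom{m}{\ell}2^\ell = 2m\binom{m-1}{\ell-1}\cdot 2^{\ell-1}/\ell$, and $2^{\ell-1}/\ell \in \cO$. Thus the factor indexed by $A$ is contained in $2m_A\cO P_A = 2^{w(A)}\cO P_A \subseteq \cR$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{lower}
Let $H$ be a subgroup of $G$, and let $\pi\colon G \to H$ be a homomorphism which is the identity on $H$. Let $\mu$ be the minimum of
\begin{equation}\label{cost}
w(A_1)+\cdots+w(A_j)+\rk\bigl(H/\pi(A_1+\cdots+A_j)\bigr)
\end{equation}
over all $j \geq 0$ and $A_1,\dots,A_j \in \cA$. Then $2^\mu$ divides $\ind\set{\varphi_g : g \in H}$.
\end{thm}
\begin{proof}
We may assume $H \neq 0$. Choose a basis $h_1,\dots,h_d$ of $H$, and let $X = X_{h_1}\times\cdots\times X_{h_d}$. A finite extension $L/F$ which splits the forms gives an $L$-point of ${}^E\!X$. So it suffices to show that the degree $\delta$ of any closed point of ${}^E\!X$ is divisible by $2^\mu$.

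Write $\delta = \sum_p z_p/e_p$ as in Proposition~\ref{formula}. The group $\Aut(\kb/k)$ acts on the characters and on the fixed points through its quotient $\Gamma\times D$, and $D$ acts trivially on the fixed points by Lemma~\ref{quadric}. Hence every $z_p$ is $D$-invariant, and $\Theta(z_p) \in \cR$ by Lemma~\ref{invariants}. By Lemma~\ref{units}, $\Theta(e_p)$ is a unit of $\cR$. So $\Theta$ extends to the ring obtained by inverting the $e_p$, and the functions $f_p = \Theta(z_p)/\Theta(e_p)$ satisfy
$$f_p \in \cR, \qquad f_{\gamma p} = \gamma f_p \quad (\gamma \in \Gamma), \qquad \sum_p f_p = \delta.$$

Let $C = (\ker\pi)^\perp \subseteq \Gamma$. Since $G = H\oplus\ker\pi$, every nonzero $\gamma \in C$ has $h_i(\gamma)=1$ for some $i$. By Lemma~\ref{quadric}, $C$ acts freely on the fixed points of $X_{\kb}$. Evaluate the last equality at $0 \in \Gamma$, and collect the terms by $C$-orbits. This gives
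$$\delta = \sum_{p}\ \sum_{\gamma\in C}f_p(\gamma),$$
where $p$ now runs over representatives of the orbits.

It remains to check that $\sum_{\gamma\in C}f(\gamma) \in 2^\mu\cO$ for every $f \in \cR$. By linearity we may take $f = 2^{w(A_1)+\cdots+w(A_j)}f'$ with $f' \in P_{A'}$, where $A' = A_1+\cdots+A_j$. The function $f'$ is constant on the cosets of $C\cap A'^\perp$ in $C$. So its sum over $C$ is divisible by
$$|C\cap A'^\perp| = [G:\ker\pi+A'] = [H:\pi(A')].$$
The sum of $f$ over $C$ is therefore divisible by $2$ to the power \eqref{cost}. We conclude that $\delta \in 2^\mu\cO\cap\Z = 2^\mu\Z$.
\end{proof}

If $H$ has rank $1$, the expression \eqref{cost} is always positive. So $\varphi_g$ is anisotropic for every $g \neq 0$. Together with Proposition~\ref{upper}, this shows that $\set{\varphi_g : g \in G}$ is a subgroup of $I_q^nF$ of order $2^s$, consisting of Pfister forms. In particular, each of its subsets is strongly tight, and has the same splitting fields as the subgroup it generates.

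\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Assume (2). Choose a basis $g_1,\dots,g_s$ of $G$, and let $G_I$ be the subgroup generated by the $g_i$ with $i \in I$. Let $\cA$ consist of the subgroups $G_I$ for nonempty $I$, with $w(G_I)=c(I)$, and of all the subgroups of rank $1$ or $2$, with weight $1$. By (2), these assignments agree where they overlap, and the weights are positive. Put $\varphi_i = \varphi_{g_i}$. By Proposition~\ref{upper}, the set $\set{\varphi_i : i \in J}$ has a splitting field of degree dividing $2^{c(J)}$, and it is left- and right-linked if $c(J)=1$. We must show that its index is divisible by $2^{c(J)}$.

Apply Theorem~\ref{lower} to $H = G_J$ and the coordinate projection $\pi$. Suppose that the list $A_1,\dots,A_j$ consists of $G_{I_1},\dots,G_{I_a}$ and of $b$ further subgroups of rank at most $2$. Let $J' = J\setminus(I_1\cup\cdots\cup I_a)$. Then $H/\pi(A_1+\cdots+A_j)$ has rank at least $\max(0,|J'|-2b)$. Moreover
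$$b+\max(0,|J'|-2b) \geq \lceil |J'|/2\rceil \geq c(J'),$$
where the second inequality follows from (2) by partitioning $J'$ into sets of size at most $2$. So \eqref{cost} is at least $c(I_1)+\cdots+c(I_a)+c(J')$, which is at least $c(J)$, again by (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\cA$ consist of all the nonzero subgroups of rank at most $r$, each with weight $1$. They are left- and right-linked by Proposition~\ref{upper}. A subgroup $H$ of rank $d$ is generated by $\lceil d/r\rceil$ of them, so its index divides $2^{\lceil d/r\rceil}$ by Proposition~\ref{easy}. On the other hand, for any projection $\pi$ onto $H$ the expression \eqref{cost} is at least $j+\max(0,d-jr) \geq d/r$. By Theorem~\ref{lower}, the index is divisible by $2^{\lceil d/r\rceil}$.
\end{proof}

\section{Triplets and larger sets}\label{sec:cons}

In the following statements $n \geq 2$ and $k_0$ are arbitrary, and the examples exist over finitely generated extensions of $k_0$. We begin with the improvement of \cite[Theorem~9.1]{CGV} from $n+1$ forms to three.

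\begin{cor}\label{triplet}
There is a strongly tight set of three $n$-fold Pfister forms with no common quadratic or bilinear $1$-fold Pfister factor, and no common $2$-dimensional subform, even after an extension of odd degree. Every two forms in the group it generates are both left- and right-linked.
\end{cor}
\begin{proof}
Take a basis of the group in Theorem~\ref{main2} with $s=3$ and $r=2$. It has index $4$, so Proposition~\ref{easy} applies.
\end{proof}

No smaller example exists, because a tight pair is right-linked. For larger sets, linkage cannot be tested on proper subgroups, and the index can be as large as Proposition~\ref{easy} allows.

\begin{cor}
For every $s \geq 3$ there is a group of order $2^s$ of $n$-fold Pfister forms with no common $1$-fold factor, all of whose proper subgroups are both left- and right-linked.
\end{cor}
\begin{proof}
Take $r=s-1$ in Theorem~\ref{main2}.
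\end{proof}

\begin{cor}
The largest index of a tight set of $s$ $n$-fold Pfister forms over an extension of $k_0$ is $2^{\lceil s/2\rceil}$, and it is attained by a strongly tight set.
\end{cor}
\begin{proof}
Combine Proposition~\ref{easy}(4) with Theorem~\ref{main} for $c(I) = \lceil |I|/2\rceil$.
\end{proof}

The right-linked subsets of a tight set include all the pairs, and are closed under passing to subsets. Nothing more can be said about them.

\begin{cor}
Let $\Delta$ be a collection of subsets of $\set{1,\dots,s}$ which is closed under passing to subsets and contains all the subsets of size at most $2$. There is a strongly tight set $\set{\varphi_1,\dots,\varphi_s}$ of $n$-fold Pfister forms such that $\set{\varphi_i : i \in I}$ is both left- and right-linked if $I \in \Delta$, and has no common $1$-fold factor if $I \notin \Delta$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $c(I)=1$ for nonempty $I \in \Delta$, and $c(I)=2$ for $I \notin \Delta$.
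\end{proof}

\begin{rem}
The examples of \cite{CGV} and \cite{CT} are defined over rational function fields. Our field $F$ is the function field of a torus over $k$, and we do not claim that it is purely transcendental over $k_0$.
\end{rem}

\end{document}
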